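\documentclass[11pt]{article}
\usepackage[margin=2.7cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Lemma}[Theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{Definition}[Theorem]{Definition}
\newcommand{\CC}{\mathbb C}
\newcommand{\RR}{\mathbb R}
\newcommand{\DD}{\mathcal D}
\newcommand{\EE}{\mathcal E}
\newcommand{\LL}{\mathcal L}
\newcommand{\loc}{\mathrm{loc}}
\newcommand{\pcfc}{\mathrm{pc/fc}}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\Ran}{Ran}

\title{Modified Green-Hyperbolic Operators via Stable Supports}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A Green-hyperbolic operator can be modified, inside a compact region of spacetime, by a possibly nonlocal term that depends holomorphically on a parameter. Fewster proved, under Sobolev regularity hypotheses, that generalised Green operators then exist and vary holomorphically away from a discrete set of parameter values. We give a short proof of his theorem in full. The relevant inverse is constructed simultaneously over all compact sets that are stable under the modification composed with the free Green operator. Every support statement then amounts to a choice of stable set, and every continuity and holomorphicity statement follows from one inequality. As a supplement, we show that local modifications have no exceptional parameter values.
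\end{abstract}

\section{Introduction}

The response of a linear field to a source is described by advanced and retarded Green operators, from which one also obtains the solution space and the commutation relations of the quantised field. A differential operator $P$ on a globally hyperbolic spacetime is called Green-hyperbolic when such operators exist both for $P$ and for its formal dual~\cite{Baer}. The wave, Dirac and Proca operators are examples.

Several problems lead to an operator $P+A(\lambda)$, where $A(\lambda)$ acts within a compact set $K$ but need not be a differential operator. They arise in perturbative algebraic quantum field theory~\cite{HR} and for fields on noncommutative spacetimes~\cite{LV}. The main theorem of Fewster's paper \cite[Theorem~3.1]{Few} treats the case in which $A(\lambda)E^\pm$ improves Sobolev regularity and is holomorphic in $\lambda$, where $E^\pm$ are the Green operators of $P$. It states that
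\[
\tilde E^\pm_\lambda=E^\pm\big(I+A(\lambda)E^\pm\big)^{-1}
\]
exist outside a discrete set of $\lambda$, identifies that set, and shows that these operators are Green operators in a `$K$-nonlocal' sense. They are holomorphic in the topology of bounded convergence, both on test functions and on Sobolev spaces, and they have the usual causal support if $A(\lambda)$ is local.

The aim of this paper is to simplify the proof. In~\cite{Few}, the inverse is first found on the Sobolev spaces $H^s_K$. It is moved to $C^\infty_K$ using the inverse mapping theorem, and from there to $C_0^\infty$ by a transfer formula. That formula is a product of operator families on non-normable spaces, so differentiating it calls for a Leibniz rule based on the Banach--Steinhaus theorem. Causal support in the local case requires a further argument, by analytic continuation of a Neumann series.

These steps all disappear if the compact set is allowed to vary. Call a compact set $L$ \emph{stable} if $A(\lambda)E^\pm$ preserves $C^\infty_L$ for every $\lambda$. For non-exceptional $\lambda$, the operator $I+A(\lambda)E^\pm$ is injective, and therefore invertible, on $H^s_L$ for \emph{every} stable $L$. Large stable sets exhaust the spacetime, so the inverse does not have to be transferred anywhere. Small stable sets give the support properties.

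The formula for $\tilde E^\pm_\lambda$, the use of analytic Fredholm theory, the identification of the kernel and the comparison of smooth with Sobolev seminorms are all taken from~\cite{Few}. It is also noted there that $A(\lambda)E^\pm$ is compact and holomorphic over sets larger than $K$, although the inversion is performed over $K$ only. We know of no other proof of the theorem. Earlier, Lechner and Verch~\cite{LV} treated smooth kernels on Minkowski spacetime at small coupling, by a convergent expansion. Nonlocal terms that need not be confined to a compact region have been studied through energy estimates, under different hypotheses, by Dappiaggi and Finster~\cite{DF} and by Finster, Murro and Schmid~\cite{FMS}.

Section~\ref{sec:GH} fixes the definitions. Section~\ref{sec:main} states Fewster's theorem, which is proved in Section~\ref{sec:proof}, together with the Fredholm theory it needs. Section~\ref{sec:local} is a supplement, on which that proof does not depend, showing that the exceptional set is empty for local modifications. Appendix~\ref{appx} lists the three textbook facts about function spaces that we use.

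\section{Green-hyperbolic operators}\label{sec:GH}

\noindent\textbf{Preliminaries.}
Throughout, $M$ is a globally hyperbolic spacetime with finitely many components. Function spaces are complex and taken over $M$; see Appendix~\ref{appx} for the notation. The causal future/past of $F\subset M$ is $J^\pm(F)$. It contains $F$, satisfies $J^\pm(J^\pm(F))=J^\pm(F)$, and is closed if $F$ is compact. A closed set is past/future-compact if it meets each $J^\mp(x)$ in a compact set, as does $J^\pm(F)$ for compact $F$. The smooth functions with such support form the spaces $C^\infty_\pcfc$. The first alternative always goes with the upper sign.

\medskip\noindent\textbf{Green-hyperbolicity.}
Retarded ($+$) and advanced ($-$) Green operators for a linear map $P\colon C^\infty\to C^\infty$ are linear maps $E^\pm\colon C_0^\infty\to C^\infty$ such that, for each $f\in C_0^\infty$,
\[
\text{(G1)}\ \ E^\pm Pf=f,\qquad
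\text{(G2)}\ \ PE^\pm f=f,\qquad
\text{(G3)}\ \ \supp E^\pm f\subset J^\pm(\supp f).
\]
A linear differential operator is \emph{Green-hyperbolic} if it and its formal dual have Green operators of both kinds. From the general theory we need only the following.

\begin{Theorem}[{B\"ar \cite[Section~3]{Baer}}]\label{thm:Baer}
If $P$ is Green-hyperbolic, then $E^\pm\colon C_0^\infty\to C^\infty$ are continuous and $P$ is injective on each of the spaces $C^\infty_\pcfc$.
\end{Theorem}

\noindent\textbf{Modified Green-hyperbolic operators.}
Let $K\subset M$ be compact and let $A\colon C^\infty\to C^\infty_K$ be linear. A signal that reaches $K$ may be re-emitted by $A$ from any point of $K$, so (G3) has to be relaxed. We follow \cite[Definition~2.4]{Few}.

\begin{Definition}
Linear maps $\tilde E^\pm\colon C_0^\infty\to C^\infty$ are \emph{$K$-nonlocal Green operators} for $P+A$ if they obey (G1) and (G2) with respect to $P+A$ and, for each $f\in C_0^\infty$,
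\[
\text{(G3$'$)}\qquad
\supp\tilde E^\pm f\subset
\begin{cases}
J^\pm(\supp f) & \text{if } J^\pm(\supp f)\cap K=\varnothing,\\
J^\pm(\supp f\cup K) & \text{otherwise.}
\end{cases}
\]
\end{Definition}

\section{Main result and remarks}\label{sec:main}

Fix a compact set $K\subset M$. The result to be proved is the following.

\begin{Theorem}[{Fewster \cite[Theorem~3.1]{Few}}]\label{thm:main}
Let $P$ be Green-hyperbolic, with Green operators $E^\pm$, and let $A(\lambda)\colon C^\infty\to C^\infty_K$, $\lambda\in\CC$, be linear maps with $A(0)=0$. Let $\beta,\gamma,s_*\in\RR$ with $\delta=\beta+\gamma>0$, and assume:
\begin{enumerate}\itemsep=0pt
\item[$(a)$] $E^\pm$ have linear extensions $\EE'\to\DD'$ that map $H^s_0$ continuously to $H^{s+\beta}_\loc$ for every $s\ge s_*$;
\item[$(b)$] each $A(\lambda)$ has a linear extension $\DD'\to\DD'_K$ that maps $H^s_\loc$ continuously to $H^{s+\gamma}_K$ for every $s\ge s_*+\beta$;
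\item[$(c)$] $\lambda\mapsto A(\lambda)E^\pm$ is holomorphic from $\CC$ to $\LL_b(H^s_0,H^s_K)$ for every $s\ge s_*$;
\item[$(d)$] $A(\lambda)f=0$ whenever $f\in C^\infty$ vanishes on $K$.
\end{enumerate}
Let $S^\pm$ be the set of $\lambda$ for which $\ker(P+A(\lambda))|_{C^\infty_\pcfc}\neq0$, and let $S=S^+\cup S^-$. Then:
\begin{enumerate}\itemsep=0pt
\item[$(A)$] the spaces $\ker(P+A(\lambda))|_{C^\infty_\pcfc}$ are finite-dimensional for all $\lambda\in\CC$;
\item[$(B)$] $S^+$, $S^-$ and $S$ are closed and discrete, and do not contain $0$;
\item[$(C)$] on $\CC\setminus S$, the inverses $(I+A(\lambda)E^\pm)^{-1}$ exist and are holomorphic in $\LL_b(C_0^\infty)$, and
\[
\tilde E^\pm_\lambda=E^\pm\big(I+A(\lambda)E^\pm\big)^{-1}
\]
are $K$-nonlocal Green operators for $P+A(\lambda)$, holomorphic in $\LL_b(C_0^\infty,C^\infty)$;
\item[$(D)$] for every $s\ge s_*$, the $\tilde E^\pm_\lambda$ extend to continuous maps $H^s_0\to H^{s+\beta}_\loc$, holomorphic on $\CC\setminus S$ in $\LL_b(H^s_0,H^{s+\beta}_\loc)$;
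\item[$(E)$] if, instead of $(d)$, one assumes
\[
(d')\qquad \supp A(\lambda)f\subset\supp f\quad\text{for all } f\in C^\infty,\ \lambda\in\CC,
\]
then $(A)$--$(D)$ still hold and the $\tilde E^\pm_\lambda$ obey {\rm(G3)}, so they are ordinary Green operators.
\end{enumerate}
\end{Theorem}

We make three remarks. First, $K$ is assumed in~\cite{Few} to be the closure of its interior. This plays no part below.

Second, the two signs are treated independently. Thus the conclusions for $\tilde E^+_\lambda$ hold on all of $\CC\setminus S^+$, and those for $\tilde E^-_\lambda$ on all of $\CC\setminus S^-$.

Third, no result of~\cite{Few} is assumed. For comparison, its transfer lemma (Lemma~5.3), its continuation argument for supports (Theorem~5.1$(c)$) and its calculus of products in $\LL_b$ (Lemma~A.2$(d)$ and Corollary~A.3) have no counterpart here, and we need not derive $(d)$ from $(d')$. The passage between topologies, made there by Corollaries~5.2 and~A.5 and Lemmas~A.4 and~A.6, reduces to the inequality~\eqref{eq:estimate} below.

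Exceptional values do occur, even for rank-one modifications \cite[Example~3.4]{Few}. Stable sets also show that they are a purely nonlocal effect, which sharpens part $(E)$.

\begin{Theorem}\label{thm:local}
In the situation of Theorem~$\ref{thm:main}\,(E)$, the set $S$ is empty.
\end{Theorem}

\section{Proof of Theorem~\ref{thm:main}}\label{sec:proof}

We begin with the classical analytic Fredholm theorem, which is quoted in~\cite{Few} from \cite[Theorems VI.14 and VI.15]{RS}. For completeness we include a version of the usual proof by reduction to finite rank.

\begin{Lemma}\label{lem:Fred}
Let $Z(\lambda)$, $\lambda\in\CC$, be a norm-holomorphic family of compact operators on a Hilbert space $H$, with $Z(0)=0$. Then $\ker(I+Z(\lambda))$ is always finite-dimensional, and the set of $\lambda$ for which it is nonzero is closed, discrete and omits $0$. Off this set, $I+Z(\lambda)$ has a bounded inverse, which is norm-holomorphic in $\lambda$.
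\end{Lemma}

\begin{proof}
It is enough to work in a disc $|\lambda|<\rho$ of arbitrary radius. Choose a finite $\frac13$-net $Z(\lambda_j)$ in the norm-compact set $\{Z(\lambda):|\lambda|\le\rho\}$, and then a finite $\frac13$-net for the images of the unit ball under the $Z(\lambda_j)$. If $\Pi$ is the orthogonal projection onto the span of the second net, then $\|(I-\Pi)Z(\lambda)\|\le\frac23$ on the disc. Hence $G(\lambda)=I+(I-\Pi)Z(\lambda)$ has a holomorphic inverse there, and
\[
(I+Z(\lambda))\,G(\lambda)^{-1}=I+\Pi Z(\lambda)G(\lambda)^{-1}=
\begin{pmatrix} m(\lambda) & *\\ 0 & I\end{pmatrix}
\quad\text{on } H=\Ran\Pi\oplus\ker\Pi,
\]
where $m(\lambda)$ is a holomorphic finite square matrix. So $\ker(I+Z(\lambda))\cong\ker m(\lambda)$, and $I+Z(\lambda)$ has a bounded inverse whenever $\det m(\lambda)\ne0$. As $\det m(0)=1$, the zeros of $\det m$ have no accumulation point in the open disc. Finally, inversion is holomorphic on the invertible elements of $\LL(H)$, by the Neumann series.
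\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Fix a sign, write $E=E^\pm$ and $J=J^\pm$, and regard
\[
Y(\lambda)=A(\lambda)E,\qquad T(\lambda)=I+Y(\lambda)
\]
as linear self-maps of $H_0^{s_*}$. The map $Y(\lambda)$ sends $C_0^\infty$ into $C^\infty_K$ and, by $(a)$ and $(b)$, sends $H^s_0$ continuously into $H^{s+\delta}_K$ for each $s\ge s_*$. By (G2) and (G1),
\begin{equation}\label{eq:factor}
(P+A(\lambda))E=T(\lambda)\qquad\text{and}\qquad P+A(\lambda)=T(\lambda)P\qquad\text{on } C_0^\infty.
\end{equation}
The labels (T1)--(T3) refer to Appendix~\ref{appx}.

\medskip
\emph{$1.$ The kernel.}
Let $N(\lambda)=\ker T(\lambda)$. If $u\in N(\lambda)$, then $u=(-Y(\lambda))^nu\in H_K^{s_*+n\delta}$ for all $n\ge1$, so $N(\lambda)\subset C^\infty_K$ by (T2). By \eqref{eq:factor} and (G3), we have a map
\begin{equation}\label{eq:kernel}
E\colon N(\lambda)\longrightarrow\ker(P+A(\lambda))|_{C^\infty_\pcfc},
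\end{equation}
which is injective by (G2). It is also surjective. Given $\phi$ in the right-hand side, put $u=P\phi=-A(\lambda)\phi\in C^\infty_K$. Then $P(\phi-Eu)=0$, so $\phi=Eu$ by Theorem~\ref{thm:Baer}, and $T(\lambda)u=0$ by~\eqref{eq:factor}. In particular, $S^\pm=\{\lambda:N(\lambda)\ne0\}$.

\medskip
\emph{$2.$ Inversion over stable sets.}
Call a compact set $L$ \emph{stable} if $Y(\lambda)C^\infty_L\subset C^\infty_L$ for all $\lambda$. Every compact set containing $K$ is stable.

Let $L$ be stable and $s\ge s_*$. As an operator on $H^s_{L\cup K}$, $Y(\lambda)$ is compact by (T1), since it factors through $H^{s+\delta}_K$. It is norm-holomorphic by $(c)$, since the unit ball is bounded in $H^s_0$. Because $C^\infty_L$ is dense in the closed subspace $H^s_L$, that subspace is invariant under each $Y(\lambda)$ and is annihilated by $Y(0)$. So Lemma~\ref{lem:Fred} applies on $H^s_L$, where the kernel of $T(\lambda)$ is $N(\lambda)\cap H^s_L$.

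For $L=K$ this kernel is the whole of $N(\lambda)$. In view of \eqref{eq:kernel}, this proves $(A)$ and $(B)$.

From now on let $\lambda\notin S^\pm$. The kernel is then zero for all $s$ and $L$. Hence $T(\lambda)$ is a bijection of $H_0^{s_*}=\bigcup_{L\supset K}H^{s_*}_L$, and its inverse $R(\lambda)$ has the following property:
\begin{equation}\label{eq:key}
\begin{gathered}
\text{for every stable $L$ and $s\ge s_*$, the map $R(\lambda)$ restricts to a bounded}\\
\text{operator on $H^s_L$, which is norm-holomorphic in $\lambda\in\CC\setminus S^\pm$.}
\end{gathered}
\end{equation}
Intersecting over $s$ gives $R(\lambda)C^\infty_L\subset C^\infty_L$, by (T2). In particular, $R(\lambda)$ inverts $T(\lambda)$ on $C_0^\infty$.

\medskip
\emph{$3.$ Green identities and supports.}
Put $\tilde E_\lambda=ER(\lambda)$. By \eqref{eq:factor},
\[
(P+A(\lambda))\tilde E_\lambda=T(\lambda)R(\lambda)=I,\qquad
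\tilde E_\lambda(P+A(\lambda))=ER(\lambda)T(\lambda)P=EP=I
\]
on $C_0^\infty$, which gives (G2) and (G1). Now let $f\in C_0^\infty$ have support $F$. If $L\supset F$ is stable, then $R(\lambda)f\in C^\infty_L$, and so $\supp\tilde E_\lambda f\subset J(L)$. It remains to choose $L$.
\begin{itemize}\itemsep=0pt
\item The set $L=F\cup K$ is always stable.
\item If $(d)$ holds and $J(F)\cap K=\varnothing$, then $L=F$ is stable. Indeed, for $g\in C^\infty_F$ the function $Eg$ vanishes on $K$, so $Y(\lambda)g=0$.
\item If $(d')$ holds, take $L=F\cup(K\cap J(F))$, so that $J(L)=J(F)$. This compact set is stable, because $\supp Y(\lambda)g\subset K\cap\supp Eg\subset K\cap J(F)$ for $g\in C^\infty_L$.
\end{itemize}
The first two choices give (G3$'$) under $(d)$. The third gives (G3), and hence (G3$'$), under $(d')$. Neither hypothesis is used anywhere else.

\medskip
\emph{$4.$ Continuity and holomorphicity.}
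Let $X$ be $C_0^\infty$ or $H^s_0$ with $s\ge s_*$, and correspondingly let $X_L$ be $C^\infty_L$ or $H^s_L$. Take a continuous seminorm $p$ on $X$ and a compact $L\supset K$. There are $c>0$ and $r\ge s_*$ such that $\|\cdot\|_{H^r_L}$ is continuous on $X_L$ and $p\le c\,\|\cdot\|_{H^r_L}$ there: use (T2) in the first case and $r=s$ in the second. If $Q$ is any linear self-map of $H_0^{s_*}$ that restricts to a bounded operator on each of the Hilbert spaces in~\eqref{eq:key}, then $QX_L\subset X_L$ and
\begin{equation}\label{eq:estimate}
p(Qf)\le c\,\|Q\|_{\LL(H^r_L)}\,\|f\|_{H^r_L},\qquad f\in X_L,
\end{equation}
with $c$ and $r$ independent of $Q$. By (T3), every such $Q$ is continuous on $X$. This applies in particular to $R(\lambda)$.

Fix $\lambda_0\notin S^\pm$. The derivatives at $\lambda_0$ supplied by~\eqref{eq:key} are restrictions of a single linear map $R'$, since each sends $u$ to the derivative of $R(\lambda)u$ in $\DD'$. So $R'$ is also continuous on $X$, and \eqref{eq:estimate} applies to
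\[
Q_\lambda=\frac{R(\lambda)-R(\lambda_0)}{\lambda-\lambda_0}-R'.
\]
A bounded set $B\subset X$ is a bounded subset of some $X_L$ with $L\supset K$, by (T3). Therefore \eqref{eq:key} and \eqref{eq:estimate} give $\sup_{f\in B}p(Q_\lambda f)\to0$ as $\lambda\to\lambda_0$. That is, $R$ is holomorphic in $\LL_b(X)$.

Finally, $E$ maps $X$ continuously to $W=C^\infty$ or $W=H^{s+\beta}_\loc$ respectively, by Theorem~\ref{thm:Baer} or $(a)$. Taking $p=q\circ E$, with $q$ any continuous seminorm on $W$, shows that $ER(\lambda)$ is holomorphic in $\LL_b(X,W)$. This completes $(C)$, $(D)$ and $(E)$.
\end{proof}

\section{Proof of Theorem~\ref{thm:local}}\label{sec:local}

The idea is Ringrose's~\cite{Ring}: a compact operator that preserves a continuous nest of subspaces has no nonzero eigenvalue. Here the nest comes from stable sets, and we give the argument directly.

\begin{proof}[Proof of Theorem~\ref{thm:local}]
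Keep the notation of Section~\ref{sec:proof}, and suppose that $0\ne u\in N(\lambda)\subset C^\infty_K$. By \cite[Theorem~1.1]{BS}, there is a smooth function $t\colon M\to\RR$ without critical points that increases along future/past-directed causal curves, according to the chosen sign. Add a constant so that its minimum on $\supp u$ is $0$. By (G3) and $(d')$, the sets $L_\epsilon=K\cap\{t\ge\epsilon\}$, $\epsilon\ge0$, are stable. In the Hilbert space $H^{s_*}_{L_0}$, let $\Pi_\epsilon$ be the orthogonal projection with kernel $H^{s_*}_{L_\epsilon}$.

Choose a smooth $\chi\colon\RR\to\RR$ equal to $0$ on $(-\infty,1]$ and to $1$ on $[2,\infty)$. Any $g\in C^\infty_{L_0}$ vanishes to infinite order on $\{t=0\}$, so the functions $\chi(t/\epsilon)g\in C^\infty_{L_\epsilon}$ converge to $g$ with all derivatives as $\epsilon\to0^+$. Hence $\Pi_\epsilon\to0$ strongly and, $Y(\lambda)$ being compact, $\|\Pi_\epsilon Y(\lambda)\|<1$ for some $\epsilon>0$. Since $Y(\lambda)$ preserves $\ker\Pi_\epsilon$,
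\[
\Pi_\epsilon u=-\Pi_\epsilon Y(\lambda)u=-\Pi_\epsilon Y(\lambda)\,\Pi_\epsilon u,
\]
which forces $\Pi_\epsilon u=0$. Then $t\ge\epsilon$ on $\supp u$, a contradiction. Thus $N(\lambda)=0$ for every $\lambda$ and both signs.
\end{proof}

\appendix
\section{Some topological vector spaces}\label{appx}

We write $\DD'$, $\EE'$ and $\DD'_K$ for the distributions with arbitrary support, compact support and support in $K$. The spaces $C^\infty$ and $H^s_\loc$ carry their usual Fr\'echet topologies and embed continuously in $\DD'$.

For compact $L\subset M$, let $C^\infty_L$ be the subspace of $C^\infty$ of functions supported in $L$, and let $H^s_L$ be its closure in $H^s_\loc$. Elements of $H^s_L$ are supported in $L$, and its topology is given by a Hilbert norm $\|\cdot\|_{H^s_L}$, which we fix. If $L\subset L'$, then $H^s_L$ is a closed subspace of $H^s_{L'}$. The unions $C_0^\infty=\bigcup_LC^\infty_L$ and $H^s_0=\bigcup_LH^s_L$ carry the locally convex inductive limit topologies. These are the spaces of~\cite{Few}. Only sets $L$ equal to the closure of their interior are used there, but every compact set lies in one of those.

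We use the following standard facts. For the first two see \cite[Chapter~4]{Taylor}, and for the third see \cite[Chapters~13 and~14]{Treves}.
\begin{itemize}
\item[(T1)] (Rellich.) For $\delta>0$, the inclusion $H^{s+\delta}_L\to H^s_L$ is compact.
\item[(T2)] (Sobolev.) One has $C^\infty_L=\bigcap_{s\ge s_*}H^s_L$. Each norm $\|\cdot\|_{H^s_L}$ is continuous on $C^\infty_L$, and each continuous seminorm on $C^\infty_L$ is bounded by a multiple of $\|\cdot\|_{H^s_L}$ for large enough $s$.
\item[(T3)] (Strict inductive limits.) Let $X=\bigcup_LX_L$ be $C_0^\infty$ or $H^s_0$. A linear map from $X$ to a locally convex space is continuous if and only if its restriction to each $X_L$ is. Every bounded subset of $X$ is a bounded subset of some $X_L$.
\end{itemize}

For locally convex spaces $X$ and $W$, $\LL_b(X,W)$ is the space of continuous linear maps $X\to W$ with the topology of bounded convergence. This is defined by the seminorms $Q\mapsto\sup_{f\in B}q(Qf)$, where $B\subset X$ is bounded and $q$ is a continuous seminorm on $W$. We abbreviate $\LL_b(X,X)$ to $\LL_b(X)$; for a Hilbert space $H$ this is the algebra $\LL(H)$ with the operator norm. A function from an open subset of $\CC$ to $\LL_b(X,W)$ is \emph{holomorphic} if its difference quotients converge in that space at every point.

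\begin{thebibliography}{99}\itemsep=0pt

\bibitem{Baer}
B\"ar C., Green-hyperbolic operators on globally hyperbolic spacetimes, \emph{Comm. Math. Phys.} \textbf{333} (2015), 1585--1615, arXiv:1310.0738.

\bibitem{BS}
Bernal A.N., S\'anchez M., Smoothness of time functions and the metric splitting of globally hyperbolic spacetimes, \emph{Comm. Math. Phys.} \textbf{257} (2005), 43--50.

\bibitem{DF}
Dappiaggi C., Finster F., Linearized fields for causal variational principles: existence theory and causal structure, \emph{Methods Appl. Anal.} \textbf{27} (2020), 1--56.

\bibitem{Few}
Fewster C.J., Modified Green-hyperbolic operators, \emph{SIGMA} \textbf{19} (2023), 057, 27~pages, arXiv:2303.02993.

\bibitem{FMS}
Finster F., Murro S., Schmid G., The Cauchy problem for symmetric hyperbolic systems with nonlocal potentials, arXiv:2507.05004.

\bibitem{HR}
Hawkins E., Rejzner K., The star product in interacting quantum field theory, \emph{Lett. Math. Phys.} \textbf{110} (2020), 1257--1313.

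\bibitem{LV}
Lechner G., Verch R., Linear hyperbolic PDEs with noncommutative time, \emph{J.~Noncommut. Geom.} \textbf{9} (2015), 999--1040, arXiv:1307.1780.

\bibitem{RS}
Reed M., Simon B., \emph{Methods of modern mathematical physics. I. Functional analysis}, 2nd ed., Academic Press, New York, 1980.

\bibitem{Ring}
Ringrose J.R., Super-diagonal forms for compact linear operators, \emph{Proc. London Math. Soc.}~(3) \textbf{12} (1962), 367--384.

\bibitem{Taylor}
Taylor M.E., \emph{Partial differential equations I. Basic theory}, 2nd ed., Springer, New York, 2011.

\bibitem{Treves}
Tr\`eves F., \emph{Topological vector spaces, distributions and kernels}, Academic Press, New York, 1967.

\end{thebibliography}
\end{document}
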